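\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\Spin{\mathrm{spin}}
\def\lk{\mathrm{lk}}
\def\Tor{\mathrm{Tors}\,}

\begin{document}

\title{Hyperbolic Complements in Simply Connected 5-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polyhedron of codimension two in a closed manifold is called hyperbolic if its complement has a complete hyperbolic metric of finite volume. We prove that $S^2\times S^3$ contains a hyperbolic polyhedron. So does every closed simply connected 5-manifold with $b_2>0$, and so do infinitely many simply connected rational homology spheres. Most of these polyhedra have the same complement, a fibered manifold $N$ of volume $7\zeta(3)/4$ described by Martelli. We classify the closed simply connected spin 5-manifolds that contain $N$: they are exactly those with $H_2(X;\Z/2)\neq 0$. In particular, $N$ does not embed in $S^5$. Whether $S^5$ contains a hyperbolic link, or even a hyperbolic polyhedron, remains open.
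\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every closed orientable 3-manifold contains a knot with hyperbolic complement \cite{Myers}. In higher dimensions hyperbolic manifolds are much scarcer, and it is an open problem which familiar closed manifolds become hyperbolic when a set of codimension two is removed. The simply connected 5-manifolds are a natural class in which to ask this, since Smale \cite{Smale} and Barden \cite{Barden} classified them. In this paper, we show that all of them do, except possibly some rational homology spheres.

\subsection{Known Hyperbolic Complements}

Ivan\v{s}i\'c \cite{Iv04} found five tori in the 4-sphere with hyperbolic complement. Further examples in manifolds homeomorphic to $S^4$ are due to Ivan\v{s}i\'c, Ratcliffe and Tschantz \cite{IRT}, and examples in manifolds homeomorphic to $\#_{2k}S^2\times S^2$ are due to Saratchandran \cite{Sar}. Martelli \cite{MarTori} gave an explicit description of Ivan\v{s}i\'c's link. He then asked whether there is a hyperbolic link of 3-tori in $S^5$ or, more generally, a hyperbolic link of tori in a closed manifold ``of some simple kind'' of dimension at least five.

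\subsection{Links and Polyhedra}

If a hyperbolic manifold is the complement of a submanifold of codimension two, its cusp sections are circle bundles. Many flat manifolds are not \cite{Iv02}. We therefore allow the removed set to be a polyhedron. This changes nothing for orientable 3-manifolds, because a handlebody bounded by a torus is a neighborhood of a knot. By a theorem of Fox \cite{Fox}, even a cusped hyperbolic 3-manifold that merely embeds in $S^3$ is a link complement.

\subsection{Remarks}

We do not claim that our polyhedra are manifolds, so we answer the second part of Martelli's question in dimension five with polyhedra in place of tori. We do not answer the first part. We know of no published example of a finite-volume hyperbolic 5-manifold that embeds in $S^2\times S^3$ or in a simply connected rational homology sphere.

Manifolds and embeddings are smooth, and homology has integer coefficients unless stated otherwise. A compact manifold is called hyperbolic if its interior has a complete hyperbolic metric of finite volume.

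\section{Main Theorem and Overview}

\begin{definition}
A {\bf hyperbolic polyhedron} in a closed $n$-manifold $X$ is an $(n-2)$-dimensional subcomplex $P$ of a smooth triangulation such that $X\setminus P$ has a complete hyperbolic metric of finite volume.
\end{definition}

We use the classification in the following form.

\begin{theorem}[Smale \cite{Smale}, Barden \cite{Barden}]\label{thm:barden}
Every closed simply connected 5-manifold is a connected sum $X_j\# M_{k_1}\#\cdots\# M_{k_r}$ of manifolds from Table~\ref{table:main}, where $-1\leq j\leq\infty$, $r\geq 0$ and $2\leq k_i\leq\infty$. If it is spin, it is determined by $H_2$. In particular, $M_{kl}=M_k\# M_l$ for coprime $k$ and $l$.
\end{theorem}

\begin{table}[h]
\caption{The summands in Theorem~\ref{thm:barden}. The last column comes from Theorem~\ref{thm:main}.}\label{table:main}
\begin{tabular}{l||c|c||c}
manifold & $H_2$ & spin & contains $N$\\ \hline\hline
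$X_0=S^5$ & $0$ & yes & no\\ \hline
$M_k$, $k$ odd & $(\Z/k)^2$ & yes & no\\ \hline
$M_k$, $k$ even & $(\Z/k)^2$ & yes & yes\\ \hline
$M_\infty=S^2\times S^3$ & $\Z$ & yes & yes\\ \hline\hline
$X_{-1}=\mathrm{SU}(3)/\mathrm{SO}(3)$ & $\Z/2$ & no & ?\\ \hline
$X_1$ & $(\Z/2)^2$ & no & ?\\ \hline
$X_j$, $2\leq j<\infty$ & $(\Z/2^j)^2$ & no & yes\\ \hline
$X_\infty$, the twisted $S^3$-bundle over $S^2$ & $\Z$ & no & yes
\end{tabular}
\end{table}

Let $N$ be the fibered hyperbolic 5-manifold of \cite{MarPA}, which we recall in Section~\ref{sec:fiber}. It has two cusps and is glued from three regular ideal cross-polytopes, so its volume is $7\zeta(3)/4$. Martelli expects it to be the small manifold of Ratcliffe and Tschantz \cite{RT}, which Italiano, Martelli and Migliorini \cite{IMM} showed to fiber. We do not need this identification.

\begin{theorem}\label{thm:main}
Let $X$ be a closed simply connected 5-manifold.
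\begin{enumerate}[\rm (i)]
\item If $X$ is spin, then $N$ embeds in $X$ if and only if $H_2(X;\Z/2)\neq 0$.
\item If $H_2(X)$ maps onto $\Z/4$, then $N$ embeds in $X$, whether or not $X$ is spin.
\end{enumerate}
Whenever {\rm (i)} or {\rm (ii)} gives an embedding, $X$ contains a hyperbolic polyhedron with two components whose complement is the interior of $N$.
\end{theorem}

\begin{cor}
Every closed simply connected 5-manifold that is not a rational homology sphere contains a hyperbolic polyhedron.
\end{cor}

Some of the manifolds excluded by (i) contain other hyperbolic manifolds. Put $\alpha=3+2\sqrt2$ and $k_m=\alpha^m+\alpha^{-m}+1$. These are the odd numbers $7, 35, 199,\dots$

\begin{theorem}\label{thm:odd}
For every $m\geq 1$, there is a closed simply connected spin 5-manifold with $|H_2|=k_m^2$ that contains a hyperbolic polyhedron. In particular, $M_7$ contains one.
\end{theorem}

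Section~\ref{sec:fiber} collects the facts we need about $N$, and Section~\ref{sec:cusp} shows that its second homology comes from the boundary. Section~\ref{sec:obstruction} derives the obstruction in (i) from a linking form. Section~\ref{sec:caps} constructs caps for the cusps by bordism and surgery. In Section~\ref{sec:closing}, we attach them and show that all of the second homology, apart from a cyclic quotient, can be changed by surgery inside one cap. The two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:odd}.

\section{The Fiber and Its Monodromy}\label{sec:fiber}

Let $\xi=e^{2\pi i/5}$ and $\lambda=(1+\sqrt5)/2$. Two non-conjugate embeddings of $\Q(\xi)$ make $\Z[\xi]$ a lattice in $\C^2$. The maps $z\mapsto\xi z$ and $z\mapsto-\bar z$ of $\Z[\xi]$ generate a dihedral group $D$ of order 10. The following is contained in the introduction of \cite{MarPA}; see Theorems 6--10 there.

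\begin{theorem}[Martelli]\label{thm:martelli}
The space $(\C^2/\Z[\xi])/D$ is $S^4$. Its singular set is a torus $T$, which is locally flat except at five points, where it is a cone on the figure-eight knot. Let $F$ be the triple cyclic cover of $S^4$ branched along $T$, with neighborhoods of these five points removed. Multiplication by $\lambda$ induces a homeomorphism of $(S^4,T)$ that acts on $T$ with determinant $-1$ and lifts to a homeomorphism $\varphi$ of $F$. Moreover:
\begin{enumerate}[\rm (a)]
\item The mapping torus $N$ of $\varphi$ is hyperbolic.
\item The boundary of $F$ consists of five copies $E_0,\dots,E_4$ of the Hantzsche--Wendt manifold $E$. The map $\varphi$ preserves $E_0$ and permutes the others cyclically.
\item With indices modulo 6,
$$\pi_1(F)=\langle a_i,b_i\mid a_{i+2}=a_ia_{i+1},\ b_{i+2}=b_ib_{i+1},\ a_i^{-1}b_{i+1}a_{i+2}=b_i^{-1}a_{i+1}b_{i+2}\rangle.$$
The subgroups $A=\langle a_i\rangle$ and $B=\langle b_i\rangle$ are fundamental groups of boundary components, and $\varphi_*$ sends
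$$a_1\mapsto a_3b_5a_4^{-1}b_3^{-1}a_1^{-1},\quad a_2\mapsto a_3b_3^{-1}a_1^{-1},\quad b_2\mapsto a_3a_1^{-1},\quad b_3\mapsto a_1^{-1}.$$
\item $F$ is spin, $H_1(F)=(\Z/4)^4$ and $H_2(F)=\Z^4$. The eigenvalues of $\varphi$ on $H_2(F)$ are $\pm1\pm\sqrt2$.
\end{enumerate}
\end{theorem}

Recall that $E$ is the flat 3-manifold with $H_1(E)=(\Z/4)^2$ and $H_2(E)=0$. Let $S$ be the component of $\partial N$ containing $E_0$, and let $L$ be the other one. Thus $L$ is the mapping torus of $\varphi^4$ on $E_1$. Let $s\in H^1(L)$ be the class dual to $E_1$, and let $d\colon H_1(N)\to\Z$ be induced by the fibration. Then
\begin{equation}\label{eq:degree}
d(H_1(S))=\Z\qquad\mbox{and}\qquad d(H_1(L))=4\Z.
\end{equation}

Let $\omega$ generate the deck group of the triple cover. It preserves each $E_i$.

\begin{lemma}\label{lemma:omega}
We have $\varphi\omega\varphi^{-1}=\omega^{-1}$. The map $\omega$ fixes no non-zero element of $H_1(F)$, $H_1(E_i)$, $H^1(F;\Z/2)$ or $H_2(F;\Q)$. Hence $1+\omega+\omega^2=0$ on these groups.
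\end{lemma}

\begin{proof}
Multiplication by $\lambda$ is complex linear on $\C^2$, so it preserves the orientation of $S^4$. It reverses that of $T$ and therefore inverts the meridian of $T$. This proves the first claim.

With coefficients in which 3 is invertible, the $\omega$-invariant (co)homology is that of the quotient. The quotient of $F$ is $S^4$ minus five balls, and that of $E_i$ is $S^3$. As $H_1(F)$ and $H_1(E_i)$ are 2-groups, the second claim follows.
\end{proof}

\begin{lemma}\label{lemma:spin}
$N$ is spin.
\end{lemma}

\begin{proof}
$F$ has 16 spin structures, so $\omega$ fixes at least one. By Lemma~\ref{lemma:omega}, it fixes exactly one. Since $\varphi$ preserves the orientation and normalizes $\langle\omega\rangle$, it preserves this spin structure, which therefore extends over the mapping torus.
\end{proof}

We fix a spin structure on $N$. By (c), $\varphi_*(B)=A$. The two subgroups have different images in $H_1(F)$, so neither belongs to $E_0$. We number the boundary components so that $B=\pi_1(E_1)$.

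\begin{lemma}\label{lemma:H1}
The map $\varphi^4$ acts trivially on $H_1(F)$ and on every $H_1(E_i)$. We have
$$H_1(N)\cong\Z\oplus\Z/4,\qquad H_1(S)\cong\Z\oplus\Z/4,\qquad H_1(L)\cong\Z\oplus H_1(E_1).$$
The inclusion induces a surjection $\theta\colon H_1(E_1)\to\Tor H_1(N)=\Z/4$.
\end{lemma}

\begin{proof}
The classes $a_1,a_2,b_2,b_3$ form a basis of $H_1(F)$ over $\Z/4$. We have $a_3=a_1+a_2$, $a_4=a_1+2a_2$ and $b_5=b_2+2b_3$. So (c) gives $\varphi(a_1)=-a_1-a_2+b_2+b_3$ and the orbits
\begin{gather*}
b_2\mapsto a_2\mapsto a_2-b_3\mapsto a_1+a_2-b_3\mapsto b_2,\\
b_3\mapsto -a_1\mapsto a_1+a_2-b_2-b_3\mapsto b_2-a_2\mapsto b_3.
\end{gather*}
They contain a basis, so $\varphi^4=1$ on $H_1(F)$. The cokernel of $\varphi-1$ is given by $a_1=b_3=0$ and $a_2=b_2$. It is cyclic of order 4 and generated by $b_2$. This computes $H_1(N)$ and shows that $\theta$ is onto.

The group $H_1(E_1)$ maps isomorphically to $\langle b_2,b_3\rangle$. Hence $\varphi^4$ is trivial on $H_1(E_i)$ for $i\neq0$, which gives $H_1(L)$.

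The component $E_0$ lies over the origin of $\C^2$. There $\varphi^2$ is a lift of $(z,w)\mapsto(\lambda^2z,\lambda^{-2}w)$. This map is isotopic to the identity through positive diagonal maps, all of which commute with $D$. So $\varphi^2$ acts on $H_1(E_0)$ as a power of $\omega$. That power commutes with $\varphi$, so it is trivial by Lemma~\ref{lemma:omega}. Modulo 2, the involution $\varphi$ of $H_1(E_0)$ is non-trivial, because it inverts $\omega$. Thus $H_1(E_0)$ has a basis of the form $x,\varphi(x)$, and the cokernel of $\varphi-1$ is $\Z/4$. This gives $H_1(S)$.
\end{proof}

Note also that $H_2(S)$ and $H_2(L)$ are finite by the Wang sequence.

\section{Cuspidal Homology}\label{sec:cusp}

For a compact manifold $M$, let $H_k^{cusp}(M)$ be the cokernel of $H_k(\partial M)\to H_k(M)$. For $k=1$ and cusped 3-manifolds, this group is computed in \cite{Goerner} by comparing torsion subgroups under Lefschetz duality, an argument attributed there to Agol. The same comparison works one degree higher for $N$.

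\begin{lemma}\label{lemma:cusp}
$H_2^{cusp}(N)=0$.
\end{lemma}

\begin{proof}
By (d), the cokernel of $\varphi-1$ on $H_2(F)$ has order 4. Its kernel on the finite group $H_1(F)$ has the same order as its cokernel there, namely 4. The Wang sequence gives $|H_2(N)|=16$. Hence the torsion of $H_2(N,\partial N)\cong H^3(N)$ has order 16.

Let $\Lambda$ be the kernel of $H_1(\partial N)\to H_1(N)$. By Lemma~\ref{lemma:H1}, its torsion is the kernel of a surjection $(\Z/4)^3\to\Z/4$, so it also has order 16. In the exact sequence
$$0\to H_2^{cusp}(N)\to H_2(N,\partial N)\to\Lambda\to0,$$
the first group is finite. The torsion subgroups therefore form a short exact sequence too, and comparing orders finishes the proof.
\end{proof}

\section{An Obstruction from the Linking Form}\label{sec:obstruction}

Let $\beta$ be the Bockstein homomorphism of $0\to\Z/4\to\Z/16\to\Z/4\to0$. The linking form of $E_1$ can be written as the non-degenerate symmetric form
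$$\lk(x,x')=\langle x\cup\beta x',[E_1]\rangle\in\Z/4$$
on $H^1(E_1;\Z/4)\cong(\Z/4)^2$. Linking forms are a classical obstruction to embedding 3-manifolds in $S^4$; see \cite{KK}. We apply that obstruction to the fiber of $L$.

\begin{lemma}\label{lemma:lk}
If $x\in H^1(E_1;\Z/4)$ has order 4, then $x,\omega^*x$ is a basis, $\lk(x,\omega^*x)$ is odd, and $\lk(x,x)=2$.
\end{lemma}

\begin{proof}
Since $1+\omega+\omega^2=0$, the map $\omega^*$ has no non-zero fixed vector modulo 2. So $x,\omega^*x$ is a basis. Put $c=\lk(x,\omega^*x)$. Invariance and symmetry give $\lk(x,(\omega^*)^2x)=c$, and hence $\lk(x,x)=\lk(\omega^*x,\omega^*x)=-2c$. The determinant $3c^2$ is a unit, so $c$ is odd.
\end{proof}

\begin{lemma}\label{lemma:no}
$N$ does not embed in a $\Z/2$-homology 5-sphere.
\end{lemma}

\begin{proof}
Suppose that $N$ lies in such a manifold $X$. Both $S$ and $L$ separate $X$, so $X=N\cup W_S\cup W_L$ with $\partial W_S=S$ and $\partial W_L=L$. In this proof, we take homology with coefficients in the localization $R=\Z_{(2)}$. The Mayer--Vietoris sequence gives an isomorphism
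$$H_1(S)\oplus H_1(L)\cong H_1(N)\oplus H_1(W_S)\oplus H_1(W_L).$$
By Lemma~\ref{lemma:H1}, $H_1(W_S)\oplus H_1(W_L)\cong R\oplus(\Z/4)^2$. Moreover, the maps $H_1(S)\to H_1(W_S)$ and $H_1(L)\to H_1(W_L)$ are split surjections, and their kernels together generate $H_1(N)$.

By \eqref{eq:degree}, the first kernel must be infinite. So $H_1(W_S)$ is a finite summand of $R\oplus\Z/4$. It follows that $H_1(W_L)\cong R\oplus(\Z/4)^j$ with $j\geq1$.

The surjection $H_1(L)\to H_1(W_L)$ thus has finite kernel. It maps $H_1(E_1)$ onto the torsion and is an isomorphism modulo torsion. Hence the reduction of $s$ modulo 4 extends over $W_L$, and so does a class $x\in H^1(L;\Z/4)$ whose restriction to $E_1$ has order 4. Since $L$ bounds $W_L$, we obtain
$$0=\langle s\cup x\cup\beta x,[L]\rangle=\pm\lk(x|_{E_1},x|_{E_1}),$$
which contradicts Lemma~\ref{lemma:lk}.
\end{proof}

\section{Construction of Caps}\label{sec:caps}

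\subsection{Surgery on 2-Spheres}

In a spin 5-manifold, every spherical class in $H_2$ is represented by an embedded sphere with trivial normal bundle. Surgery on this sphere changes neither the fundamental group nor the boundary, and the spin structure extends over the result. The following lemma is the argument of Kervaire and Milnor \cite[Section~5]{KM}. We include the proof since we need it for manifolds with arbitrary boundary.

\begin{lemma}\label{lemma:surgery}
Let $U$ be a compact oriented 5-manifold. Let $U'$ be obtained by surgery on an embedded $S^2\times D^3$ in the interior, whose core represents $x\in H_2(U)$.
\begin{enumerate}[\rm (1)]
\item If some class in $H_3(U)$ has intersection number 1 with $x$, then $H_2(U')\cong H_2(U)/\langle x\rangle$.
\item If $x\neq0$ has finite order, then $|\Tor H_2(U')|<|\Tor H_2(U)|$.
\item If $U$ is closed, $H_2(U)\cong\Z$, and $x$ is $k\neq0$ times a generator, then $H_2(U')$ has order $k^2$ and is generated by two elements.
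\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ be the exterior of $S^2\times D^3$. Let $\ell,\mu\in H_2(U_0)$ be the classes of $S^2\times\mathrm{pt}$ and $\mathrm{pt}\times\partial D^3$. Then $H_2(U')=H_2(U_0)/\langle\ell\rangle$, and there is an exact sequence
$$H_3(U)\xrightarrow{\ \cdot x\ }\Z\xrightarrow{\ \mu\ }H_2(U_0)\to H_2(U)\to0$$
in which $\ell$ maps to $x$.

In case (1), $\mu=0$. In case (3), $\mu$ has order $|k|$ by Poincar\'e duality. Then $H_2(U_0)\cong\Z\oplus\Z/k$, and the first coordinate of $\ell$ is $k$. Both claims follow.

In case (2), $\mu$ has infinite order, so the torsion of $H_2(U_0)$ injects into $H_2(U)$. There is a relation $p\ell+q\mu=0$ with $p\neq0$. A class in $\partial U_0$ that bounds in $U_0$ has self-intersection zero, so $2pq=0$ and $q=0$. Thus $\ell$ is a non-zero torsion class, and dividing by it makes the torsion subgroup smaller.
\end{proof}

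\subsection{Bordism}

We use the standard fact that
\begin{equation}\label{eq:bordism}
\Omega_4^{\Spin}(BG)\cong\Z\mbox{ is detected by the signature for }G=1,\ \Z,\ \Z/2,\ \Z/4.
\end{equation}
For $G=\Z$, this follows from $\Omega_3^{\Spin}=0$. For $G=\Z/2$ and $\Z/4$, the other terms of total degree 4 in the Atiyah--Hirzebruch spectral sequence are $H_3(G;\Z/2)$ and $H_2(G;\Z/2)$. They are killed by the differentials from $H_5(G;\Z)$ and $H_4(G;\Z/2)$. Indeed, these differentials are dual to $Sq^2$, after reduction modulo 2 in the first case \cite{Teichner}, and $Sq^2$ is non-zero on $H^3(G;\Z/2)$ and $H^2(G;\Z/2)$.

\begin{definition}
Let $C$ be a closed connected spin 4-manifold and $\rho\colon H_1(C)\to G$ a surjection. A {\bf cap of type $\rho$} is a compact connected spin 5-manifold $W$ with spin boundary $C$, together with an isomorphism $\pi_1(W)\cong G$ under which the inclusion of $C$ induces $\rho$.
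\end{definition}

A cap exists whenever $[C,\rho]=0$ in $\Omega_4^{\Spin}(BG)$. To obtain it, take a connected null-bordism $W$ and kill the kernel of $\pi_1(W)\to G$ by spin surgeries on circles.

\begin{lemma}\label{lemma:smallcap}
Suppose that $H_2(C)$ is finite, that $G$ is one of the groups in \eqref{eq:bordism}, and that $\ker\rho$ is torsion-free. Then there is a cap $W$ of type $\rho$ with $H_2(W)=0$.
\end{lemma}

\begin{proof}
The signature of $C$ is zero, so some cap $W$ exists. Since $H_2(G)=0$, every class in $H_2(W)$ is spherical. By repeated use of Lemma~\ref{lemma:surgery}(2), we may assume that $H_2(W)$ is free.

The finite group $H_2(C)$ now maps to zero in $H_2(W)$. So
$$0\to H_2(W)\to H_2(W,C)\to\ker\rho\to0$$
is exact, and it splits because $\ker\rho$ is free. Every homomorphism $H_2(W)\to\Z$ therefore extends to $H_2(W,C)$ and is given by intersection with a class in $H_3(W)\cong H^2(W,C)$. Hence Lemma~\ref{lemma:surgery}(1) removes the elements of a basis of $H_2(W)$ one at a time.
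\end{proof}

For the cap on $L$, we need one more bordism computation.

\begin{lemma}\label{lemma:borromean}
For every spin structure on $E$ and every $y\in H^1(E;\Z/2)$, the class $[E,y]\in\Omega_3^{\Spin}(B\Z/2)$ is zero.
\end{lemma}

\begin{proof}
$E$ is the double cover of $S^3$ branched along the Borromean rings \cite{Zimm}. Their linking numbers vanish, so the three rings bound disjoint oriented surfaces in $D^4$. Each surface is the transverse zero set of a function $g_i\colon D^4\to\C$. The manifold
$$V=\{(p,z)\in D^4\times\C: z^2=g_1(p)g_2(p)g_3(p)\}$$
has boundary $E$. Its normal bundle is trivial, so it is spin.

Consider $\{(p,z_1,z_2,z_3): z_i^2=g_i(p)\}$, which maps to $V$ by $z=z_1z_2z_3$. At most one $z_i$ vanishes at any point, so this is an unbranched $(\Z/2)^2$-cover. Its restriction to $E$ is connected, since the three meridians realize all sign changes of the $z_i$. Hence $H^1(V;\Z/2)$ maps onto $H^1(E;\Z/2)\cong(\Z/2)^2$. It follows that every class $y$ and every spin structure extend over $V$.
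\end{proof}

\section{Closing Up $N$}\label{sec:closing}

Choose $t\in H_1(S)$ with $d(t)=1$. Lemma~\ref{lemma:smallcap} applies to $H_1(S)\to H_1(S)/\langle t\rangle\cong\Z/4$ and the spin structure induced from $N$. It gives a cap $W_S$ with $H_2(W_S)=0$, which we keep fixed.

Regard $\theta$ from Lemma~\ref{lemma:H1} as an element of order 4 in $H^1(E_1;\Z/4)$. Let $y\in H^1(L;\Z/2)$ extend the reduction of $\omega^*\theta$ modulo 2. We use two kinds of caps $W_L$ for $L$.
\begin{itemize}
\item A {\bf matching cap} has type $(s,y)\colon H_1(L)\to G=\Z\oplus\Z/2$, for the spin structure induced from $N$.
\item A {\bf twisted cap} has type $s\colon H_1(L)\to G=\Z$, for the induced spin structure changed by $y$.
\end{itemize}
Twisted caps exist by \eqref{eq:bordism}. For matching caps, we have
$$\Omega_4^{\Spin}(S^1\times B\Z/2)\cong\Omega_4^{\Spin}(B\Z/2)\oplus\Omega_3^{\Spin}(B\Z/2).$$
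The components of $[L,(s,y)]$ are $[L,y]$ and $[E_1,y]$. They vanish by \eqref{eq:bordism} and Lemma~\ref{lemma:borromean}, so matching caps exist as well.

\begin{lemma}\label{lemma:closed}
Let $W_L$ be any cap of either kind, and put $X=N\cup W_S\cup W_L$. Let $\Pi\subset H_2(X)$ be the image of $\pi_2(W_L)$. Then $X$ is simply connected. For a matching cap, $X$ is spin and $H_2(X)/\Pi\cong\Z/2$. For a twisted cap, $X$ is not spin and $H_2(X)/\Pi\cong\Z/4$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $H_1(L)\to G$. For a twisted cap, $K=H_1(E_1)$. For a matching cap, $K$ is the subgroup of order 8 on which $\omega^*\theta$ is even. As $\theta,\omega^*\theta$ is a basis, $\theta(K)=\Z/4$ in both cases. So
$$\langle t\rangle\oplus K\to H_1(N)$$
is onto, and $H_1(X)=0$. The kernel $\Lambda_0$ of this map is $\Z/2$ for a matching cap and $\Z/4$ for a twisted cap.

By van Kampen's theorem, $\pi_1(X)$ is a quotient of $\pi_1(N)$. A loop in $S$ representing $t$ dies in $W_S$, so $\pi_1(X)$ is generated by the images of $A$ and $B$. Both are conjugate in $\pi_1(N)$ to $\pi_1(E_1)$, whose image in $G$ has order at most 2. Thus $\pi_1(X)$ is a quotient of $\Z/2*\Z/2$ and is solvable. Since $H_1(X)=0$, it is trivial.

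By Hopf's theorem, the quotient of $H_2(W_L)$ by the spherical classes is $H_2(G)$. The Mayer--Vietoris sequence therefore gives an exact sequence
$$H_2(\partial N)\xrightarrow{\ i\ }H_2(N)\oplus H_2(G)\to H_2(X)/\Pi\to\Lambda_0\to0.$$
We must show that $i$ is onto. Its first component is onto by Lemma~\ref{lemma:cusp}. This suffices for a twisted cap, where $H_2(G)=0$.

For a matching cap, $H_2(G)\cong\Z/2$ is detected by $s\cup y$. Extend $\theta$ to $\hat\theta\in H^1(N;\Z/4)$, and let $e\in H^2(N)$ be the integral Bockstein of $\hat\theta$. The class $z=e\cap[\partial N]$ is, up to sign, the boundary of $e\cap[N,\partial N]$. So it maps to zero in $H_2(N)$. On its component in $L$, the class $s\cup y$ takes the value
$$\langle s\cup y\cup e,[L]\rangle\equiv\lk(\omega^*\theta,\theta)\equiv1\pmod 2$$
by Lemma~\ref{lemma:lk}. Hence $i(z)$ generates $0\oplus H_2(G)$, and $i$ is onto.

For a matching cap, the spin structures of the three pieces fit together. If $X$ were spin for a twisted cap, then $y$ would be a sum of restrictions of classes in $H^1(N;\Z/2)$ and $H^1(W_L;\Z/2)$. On $E_1$, such a sum is a multiple of $\theta$ modulo 2, whereas $y$ is not.
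\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{lemma}\label{lemma:realize}
Matching caps can be chosen so that $N\cup W_S\cup W_L$ is $M_\infty$, or $M_k$ for any even $k\geq2$. Twisted caps can be chosen so that it is $X_j$ for any $2\leq j\leq\infty$.
\end{lemma}

\begin{proof}
Start with any cap of the given kind, and use the notation of Lemma~\ref{lemma:closed}. We can perform surgery inside $W_L$ on any class in $\Pi$. The result is a cap of the same kind, so Lemma~\ref{lemma:closed} applies again after each surgery.

We claim that if $H_2(X)$ has torsion, then so does $\Pi$. Otherwise $\Tor H_2(X)$ embeds in $H_2(X)/\Pi$ and is cyclic. By Theorem~\ref{thm:barden}, it is then $\Z/2$ and comes from a summand $X_{-1}$, so $w_2(X)$ is non-zero on it. This is impossible for a matching cap. For a twisted cap, $w_2(X)$ vanishes on $\Pi$ because $W_L$ is spin. So $w_2(X)$ factors through $\Z/4$ and vanishes on elements of order 2. This proves the claim.

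By Lemma~\ref{lemma:surgery}(2), finitely many surgeries now make $H_2(X)$ free. If its rank is at least 2, then $\Pi$ contains a basis element, because $H_2(X)/\Pi$ is cyclic. Poincar\'e duality and Lemma~\ref{lemma:surgery}(1) let us remove that element. We arrive at $H_2(X)\cong\Z$. Then $X=M_\infty$ for a matching cap and $X=X_\infty$ for a twisted cap.

At this point $\Pi$ is $2\Z$, respectively $4\Z$. Perform one more surgery on $k$ times a generator, where $k$ is even in the first case and $k=2^j\geq4$ in the second. By Lemma~\ref{lemma:surgery}(3), the new $H_2$ has order $k^2$ and two generators. By Theorem~\ref{thm:barden}, the only such spin manifold is $M_k$. For $k=2^j$, the only such non-spin manifold is $X_j$.
\end{proof}

\begin{lemma}\label{lemma:spine}
Let a closed simply connected 5-manifold $X$ be the union of a hyperbolic manifold $M$ and one compact connected manifold $W_i$ for each component of $\partial M$. Suppose that each map $\pi_1(\partial W_i)\to\pi_1(W_i)$ is onto. Then $X$ contains a hyperbolic polyhedron, with one component in each $W_i$, whose complement is diffeomorphic to the interior of $M$.
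\end{lemma}

\begin{proof}
A compact $n$-manifold $W$ such that $(W,\partial W)$ is $r$-connected, with $r\leq n-4$, can be built from its boundary without handles of index at most $r$ \cite{Wall}. We apply this with $n=5$ and $r=1$. The dual decomposition of $W_i$ has only handles of index at most 3. So $W_i$ is a regular neighborhood of a connected polyhedron $P_i$ of dimension at most 3, and $W_i\setminus P_i\cong\partial W_i\times[0,1)$.

Thus the complement of $P=\bigcup P_i$ is PL homeomorphic to the interior of $M$, and in dimension five this implies that they are diffeomorphic. The dimension of $P$ is exactly 3, since removing it changes the fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H_2(X;\Z/2)=0$, then $X$ is a $\Z/2$-homology sphere and does not contain $N$ by Lemma~\ref{lemma:no}.

Now suppose that $X$ is spin with $H_2(X;\Z/2)\neq0$, or that $H_2(X)$ maps onto $\Z/4$. By Theorem~\ref{thm:barden}, $X=X'\#X''$, where $X'$ is one of the manifolds in Lemma~\ref{lemma:realize}. Write $X'=N\cup W_S\cup W_L$ and form the connected sum inside $W_L$. This does not change $\pi_1(W_L)$, so Lemma~\ref{lemma:spine} applies.
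\end{proof}

\section{Rational Homology Spheres of Odd Order}\label{sec:odd}

The obstruction in Section~\ref{sec:obstruction} came from torsion in the homology of a cusp. Composing an even power of the monodromy with $\omega$ removes this torsion. Let $N_m$ be the mapping torus of $f=\varphi^{2m}\omega$.

\begin{lemma}\label{lemma:Nm}
We have $H_1(N_m)\cong\Z$ and $|H_2(N_m)|=k_m^2$. Every component $C$ of $\partial N_m$ has $H_1(C)\cong\Z$ and $H_2(C)=0$.
\end{lemma}

\begin{proof}
The maps $\varphi^2$ and $\omega$ commute. By Lemma~\ref{lemma:H1}, $f^4$ therefore acts as $\omega$ on $H_1(F)$ and on every $H_1(E_i)$. The first return map to $E_i$ is $f$ or $f^2$. By Lemma~\ref{lemma:omega}, neither $f$ nor a return map has a non-zero fixed vector in the corresponding finite group. The Wang sequence now gives the claims about $H_1(N_m)$ and $C$. It also identifies $H_2(N_m)$ with the cokernel of $f-1$ on $H_2(F)$.

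Let $\epsilon=e^{2\pi i/3}$. The space $H_2(F;\C)$ is the sum of the eigenspaces of $\omega$ for $\epsilon$ and $\epsilon^{-1}$. The map $\varphi$ exchanges them, so $\varphi^2$ has the same eigenvalues on both. By (d), these are $\alpha$ and $\alpha^{-1}$. Hence
$$\det(1-f)=\prod(1-\alpha^{\pm m}\epsilon^{\pm1})=(1+\alpha^m+\alpha^{2m})(1+\alpha^{-m}+\alpha^{-2m})=k_m^2,$$
where the product runs over all four choices of signs.
\end{proof}

\begin{lemma}\label{lemma:hyp}
The pair $(N_m,\partial N_m)$ is homotopy equivalent to $(M,\partial M)$ for an orientable hyperbolic 5-manifold $M$.
\end{lemma}

\begin{proof}
Since $f^3=\varphi^{6m}$, the group $\Gamma=\pi_1(N_m)$ has a normal subgroup $\Gamma'$ of index 3 that is also a subgroup of finite index in $\pi_1(N)$. By Mostow--Prasad rigidity, the inclusion of $\Gamma'$ in $\mathrm{Isom}(\HH^5)$ extends to a homomorphism on $\Gamma$. Its kernel is finite, and $\Gamma=\pi_1(F)\rtimes\Z$ is torsion-free. So $\Gamma$ is a torsion-free lattice. Let $M$ be $\HH^5/\Gamma$ with its cusps truncated.

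Both $M$ and $N_m$ are aspherical, with aspherical $\pi_1$-injective boundary. In each universal cover, the boundary components correspond to the maximal parabolic subgroups of $\Gamma'$, and $\Gamma$ permutes them by conjugation. The peripheral subgroups therefore agree, and the pairs are homotopy equivalent. In particular, $M$ is orientable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $M$ from Lemma~\ref{lemma:hyp}. Since $k_m$ is odd, Lemma~\ref{lemma:Nm} gives $H^2(M;\Z/2)=0$, so $M$ is spin. Attach to each boundary component a cap with $H_2=0$ from Lemma~\ref{lemma:smallcap}. Use $G=1$ for the component corresponding to $E_0$ and $G=\Z$ for the others. The result is a closed spin manifold $X$.

The groups $A$ and $B$ have finite abelianization, so they die in the caps. Hence all of $\pi_1(F)$ dies in $X$. The cap at $E_0$ also kills a loop that runs once around the base circle. So $X$ is simply connected.

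The kernel of the map from $H_1(\partial M)$ to the first homology of the caps is generated by this loop, and it injects into $H_1(M)$. The Mayer--Vietoris sequence now gives $H_2(X)\cong H_2(M)$, which has order $k_m^2$. Lemma~\ref{lemma:spine} provides the polyhedron. For $m=1$, the order is 49, so $X=M_7$ by Theorem~\ref{thm:barden}.
\end{proof}

\section{Discussion}

\subsection{The Unsettled Case $S^5$}

None of the hyperbolic manifolds used here embeds in $S^5$. For $N$, this is Lemma~\ref{lemma:no}. The manifolds in Section~\ref{sec:odd} have $H_2^{cusp}\neq0$, whereas the Mayer--Vietoris sequence shows that $H_2^{cusp}$ vanishes for every compact 5-manifold in $S^5$.

On the other hand, $M_2$ is a $\Z/p$-homology sphere for every odd prime $p$, and $M_7$ is one for every $p\neq7$. Both contain hyperbolic polyhedra. So a proof that $S^5$ contains none cannot use only its simple connectivity and its homology at one prime.

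\subsection{The Unsettled Non-Spin Cases}

The proof of Theorem~\ref{thm:main} embeds $N$ in every closed simply connected 5-manifold that has a summand listed in Lemma~\ref{lemma:realize}. Together with Lemma~\ref{lemma:no}, this decides whether $N$ embeds in all cases but two families. These are the connected sums of $X_{-1}$, respectively $X_1$, with a simply connected $\Z/2$-homology sphere. We do not know whether they contain $N$.

\end{document}
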